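\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,geometry}
\numberwithin{equation}{section}

\newcommand\bO{{\bf 0}}
\newcommand\ee{\varepsilon}
\newcommand\re{{\rm e}}
\newcommand{\myStep}[2]{\par\smallskip\noindent{\bf Step #1} --- #2\\}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\begin{document}

\title{A short proof of the linearisation principle for boundary equilibria of Filippov systems.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose a point on the discontinuity surface of a Filippov system is a zero of one piece of the system, while the other piece is transverse to the surface.
Simpson proved that discarding the higher-order terms of both pieces has no effect on whether this point is exponentially stable.
We derive this theorem from one Gronwall estimate.
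In suitable linear coordinates, sliding acts to leading order as a push normal to the surface, and such a push cannot increase the distance between two solutions.
The proof uses no rescaling of time or space, and no theorem on uniqueness or continuous dependence.
It also needs less smoothness and controls the rate of decay.
The same estimate yields Simpson's two companion theorems for the truncated system: exponential stability is robust, and it follows from asymptotic stability.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A Filippov system $f$ follows different vector fields, $f^L$ and $f^R$, on the two sides of a surface $\Sigma$, and follows convex combinations of them on $\Sigma$ itself \cite{Fi88}.
When a zero of $f^L$ meets $\Sigma$ it is called a {\em boundary equilibrium}.
To test its stability one would like to pass to the truncated system $F$, in which $f^L$ is linearised and $f^R$ is frozen at its value at the equilibrium.

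This step was justified by Simpson \cite{Si21}.
His main theorem is that if $f^R$ points towards $\Sigma$, then exponential stability for $f$ is equivalent to exponential stability for $F$ (Theorem \ref{th:equiv} below).
He also showed that for $F$ exponential stability follows from asymptotic stability (Theorem \ref{th:asy}) and survives small changes to the coefficients (Theorem \ref{th:robust}).
The reduction underpins his recent analysis of three-dimensional systems \cite{Si26}, where it is quoted from \cite{Si21}.
We know of no other proof.

The classical theory for homogeneous systems \cite{Fi88,LaSt71} does not apply directly, since one piece of $F$ is linear and the other is constant.
In \cite{Si21} this is overcome by blowing up the equilibrium in both systems, and then rescaling time by a factor that jumps across $\Sigma$.
The resulting systems are compared through Filippov's theorems on uniqueness and continuous dependence, and the rescalings are then undone.
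Most of the effort goes into showing that the discontinuous change of time carries solutions to solutions.

Here we compare solutions of $f$ and $F$ directly, at equal times.
Take coordinates in which the equilibrium is the origin, $\Sigma$ is the plane $x_1 = 0$, and $f^R(\bO) = -e_1$.
During sliding the weight $\lambda$ given to $f^R$ is only of order $\| x \|$.
Consequently, in the half-space $x_1 \le 0$ the solutions of {\em both} systems obey
\begin{equation}
\dot{x} = A x - \lambda e_1 + o(\| x \|), \qquad \lambda \ge 0, \qquad \lambda x_1 = 0,
\label{eq:idea}
\end{equation}
where $A = D f^L(\bO)$.
The discontinuous term $-\lambda e_1$ cannot increase the distance between two solutions.
It can therefore be dropped from the estimate of this distance, and what remains is the usual argument for a smooth system.

The tools are old.
The property of $-\lambda e_1$ just mentioned is the monotonicity of the normal cone.
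Combining it with Gronwall's inequality is standard for monotone evolution equations \cite{Br73} and projected dynamical systems \cite{DuNa93}, and one-sided estimates of the same type appear in Filippov's uniqueness theory \cite[\S 10]{Fi88}.
Changing coordinates to obtain monotonicity is a familiar device for complementarity systems \cite{Br04}.
For linearisation results in the setting of variational inequalities see \cite{GoBr04,Ne95}.
As in \cite{Si21}, we finish by iterating a contraction over bounded time intervals.
What we add is the observation that \eqref{eq:idea} holds in the original time variable, so that these tools apply to a boundary equilibrium at once.

Definitions and statements are collected in \S\ref{sec:prelim}.
We prove the Gronwall estimate in \S\ref{sec:compare} and verify \eqref{eq:idea} in \S\ref{sec:sliding}.
The theorems are deduced in \S\ref{sec:proofs}, and \S\ref{sec:disc} comments on decay rates and on Lyapunov stability.

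\section{Preliminaries and main results}
\label{sec:prelim}

\subsection{Notation}

We write $e_1,\ldots,e_n$ for the standard basis of $\mathbb{R}^n$, and $\| \cdot \|$ for the Euclidean norm and its induced matrix norm.
All norms on $\mathbb{R}^n$ are equivalent, so this choice does not affect the theorems.
The open ball of radius $r$ about the origin $\bO$ is $B_r$, and
\[
H = \{ x \in \mathbb{R}^n \mid x_1 \le 0 \}, \qquad \Sigma = \{ x \in \mathbb{R}^n \mid x_1 = 0 \}.
\]

\subsection{Solutions and stability}

On an open set $\Omega$ containing $\bO$, consider
\begin{equation}
\dot{x} = f(x) = \begin{cases}
f^L(x), & x_1 < 0, \\
f^R(x), & x_1 > 0,
\end{cases}
\label{eq:f}
\end{equation}
where $f^L$ is continuous for $x_1 \le 0$ and $f^R$ is continuous for $x_1 \ge 0$.
For such a system Filippov's definition reads as follows.

\begin{definition}
A {\em solution} of \eqref{eq:f} is a locally absolutely continuous function $x(t) \in \Omega$ such that, for almost every $t$,
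\begin{equation}
\dot{x} = (1-\lambda) f^L(x) + \lambda f^R(x)
\label{eq:sol}
\end{equation}
for some $\lambda = \lambda(t) \in [0,1]$, with $\lambda = 0$ if $x_1 < 0$ and $\lambda = 1$ if $x_1 > 0$.
A term with weight zero is omitted.
\end{definition}

The only result we borrow from the theory of these systems is the analogue of Peano's theorem \cite[\S 7]{Fi88}:
{\em a solution starts at each point of $\Omega$, and any solution can be continued forwards so that it either exists for all $t \ge 0$ or leaves every compact subset of $\Omega$.}
We always take solutions to be continued in this way.

\begin{definition}
Suppose $x(t) \equiv \bO$ is a solution. The origin is
\begin{enumerate}
\item
{\em Lyapunov stable} if for each $r > 0$, all solutions starting sufficiently near $\bO$ remain in $B_r$ for $t \ge 0$;
\item
{\em asymptotically stable} if, in addition, all solutions starting sufficiently near $\bO$ tend to $\bO$;
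\item
{\em exponentially stable}, with {\em rate} $\beta > 0$, if for some $\alpha \ge 1$ all solutions starting sufficiently near $\bO$ satisfy $\| x(t) \| \le \alpha \re^{-\beta t} \| x(0) \|$ for $t \ge 0$.
\end{enumerate}
\end{definition}

\subsection{Boundary equilibria}

We say that \eqref{eq:f} has {\em leading part} $(A,c)$ if
\begin{equation}
f^L(x) = A x + o(\| x \|) ~~\text{as}~ x \to \bO, \qquad f^R(\bO) = c.
\label{eq:leading}
\end{equation}
The origin is then a boundary equilibrium, and the truncated system is
\begin{equation}
\dot{x} = F(x) = \begin{cases}
A x, & x_1 < 0, \\
c, & x_1 > 0.
\end{cases}
\label{eq:F}
\end{equation}
Note that $F$ also has leading part $(A,c)$.

\subsection{Main results}

The following are Theorems 2.1--2.3 of \cite{Si21}.
There the first is stated under the additional assumption that $f^L$ and $f^R$ are $C^1$.

\begin{theorem}
Let $f$ have leading part $(A,c)$ with $c_1 < 0$.
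The origin is exponentially stable for $f$ if and only if it is exponentially stable for $F$.
\label{th:equiv}
\end{theorem}

\begin{theorem}
For $F$, asymptotic stability and exponential stability of the origin are equivalent.
\label{th:asy}
\end{theorem}

\begin{theorem}
The pairs $(A,c)$ for which the origin is exponentially stable for $F$ form an open set.
\label{th:robust}
\end{theorem}

\section{A comparison estimate}
\label{sec:compare}

In proving the theorems we may assume $c_1 < 0$.
Indeed if $c_1 \ge 0$, then $a e_1 + t c$ solves \eqref{eq:F} for every $a > 0$, so the origin is not asymptotically stable for $F$.
We may then take coordinates with respect to the basis $-c, e_2, \ldots, e_n$.
This linear change preserves the sign of $x_1$ and all the notions defined above.
So from now on we fix $A$, use the Euclidean norm of the new coordinates, and have
\[
c = -e_1 .
\]
We also put $L = \| A \| + 1$.

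\begin{definition}
Let $0 \le \ee \le 1$.
An {\em $\ee$-path} is an absolutely continuous function $x : [0,T] \to H$ such that, for almost every $t$, there are $\lambda \in \mathbb{R}$ and $p \in \mathbb{R}^n$ with
\begin{equation}
\dot{x} = A x - \lambda e_1 + p, \qquad \lambda \ge 0, \qquad \lambda x_1 = 0, \qquad \| p \| \le \ee \| x \|.
\label{eq:path}
\end{equation}
\end{definition}

\begin{lemma}
Any two $\ee$-paths $x$ and $y$ on $[0,T]$ satisfy, for all $t \in [0,T]$,
\begin{align}
\| x(t) \| &\le \re^{L t} \| x(0) \|, \label{eq:growth} \\
\| x(t) - y(t) \| &\le \re^{L t} \Big( \| x(0) - y(0) \| + \ee t \big( \| x(0) \| + \| y(0) \| \big) \Big). \label{eq:compare}
\end{align}
\label{le:compare}
\end{lemma}

\begin{proof}
Write $\dot{y} = A y - \kappa e_1 + q$ as in \eqref{eq:path}, and let $w = x - y$.
Since $\lambda x_1 = \kappa y_1 = 0$,
\[
(\lambda - \kappa) w_1 = -\lambda y_1 - \kappa x_1 \ge 0 .
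\]
Hence $w \cdot \dot{w} \le w \cdot (A w + p - q)$, and so almost everywhere
\begin{equation}
\frac{d}{dt} \| w \| \le \| A \| \, \| w \| + \ee \big( \| x \| + \| y \| \big).
\label{eq:diffIneq}
\end{equation}
(Where $w = \bO$ the function $\| w \|$ has a minimum, so its derivative is zero if it exists.)
For the $\ee$-path $y \equiv \bO$ this gives $\frac{d}{dt} \| x \| \le L \| x \|$, which proves \eqref{eq:growth}.
Inserting \eqref{eq:growth} for both $x$ and $y$ into \eqref{eq:diffIneq} gives
$\frac{d}{dt} \big( \re^{-L t} \| w \| \big) \le \ee \big( \| x(0) \| + \| y(0) \| \big)$, which proves \eqref{eq:compare}.
\end{proof}

\section{Sliding motion near the equilibrium}
\label{sec:sliding}

We next show that small solutions in $H$ are $\ee$-paths.
We allow the leading part to differ slightly from $(A,-e_1)$, as this gives Theorem \ref{th:robust} with no extra work.

\begin{lemma}
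Let $0 < \ee \le 1$, $T \ge 1$, and $\eta = \frac{\ee}{2 L + 1}$.
Let $g$ be a system of the form \eqref{eq:f} with leading part $(\tilde{A},\tilde{c})$, where
\begin{equation}
\| \tilde{A} - A \| < \eta, \qquad \| \tilde{c} + e_1 \| < \eta .
\label{eq:close}
\end{equation}
Then every solution of $g$ starting in $H$ sufficiently near $\bO$ exists on $[0,T]$ and is an $\ee$-path there.
\label{le:sliding}
\end{lemma}

\begin{proof}
Observe that $\eta \le \frac{1}{3}$.
By \eqref{eq:close} there is a closed ball $\overline{B}_r \subset \Omega$ on which
\begin{align}
\| g^L(x) - A x \| &\le \eta \| x \| && \text{if}~ x_1 \le 0, \label{eq:left} \\
\| g^R(x) + e_1 \| &\le \eta && \text{if}~ x_1 \ge 0, \label{eq:right} \\
\| g^R(x) - g^L(x) + e_1 \| &\le \eta && \text{if}~ x_1 = 0. \label{eq:jump}
\end{align}
Follow a solution with $x(0) \in H$ and $\| x(0) \| < r \re^{-L T}$ for as long as it remains in $\overline{B}_r$.
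By \eqref{eq:right}, $x_1$ decreases whenever it is positive, so the solution stays in $H$.

Consider an interior time at which $\dot{x} = (1-\lambda) g^L(x) + \lambda g^R(x)$ as in \eqref{eq:sol}.
If $x_1 < 0$, then $\lambda = 0$ and \eqref{eq:path} follows from \eqref{eq:left}.
If $x_1 = 0$, then $x_1$ is at a maximum, so by \eqref{eq:left} and \eqref{eq:jump}
\[
0 = \dot{x}_1 = g^L_1(x) + \lambda \big( g^R_1(x) - g^L_1(x) \big) \le L \| x \| - \tfrac{1}{2} \lambda .
\]
Thus $\lambda \le 2 L \| x \|$.
It follows that the vector
\[
p = \dot{x} - A x + \lambda e_1 = \big( g^L(x) - A x \big) + \lambda \big( g^R(x) - g^L(x) + e_1 \big)
\]
has norm at most $\eta (1 + 2 L) \| x \| = \ee \| x \|$, and \eqref{eq:path} holds again.

So the solution is an $\ee$-path while it remains in $\overline{B}_r$.
By \eqref{eq:growth} it cannot reach the boundary of this ball by time $T$, and therefore it exists and is an $\ee$-path on all of $[0,T]$.
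\end{proof}

\section{Proofs of Theorems \ref{th:equiv}--\ref{th:robust}}
\label{sec:proofs}

We first record the routine passage from one contraction to exponential decay.

\begin{lemma}
In the setting of Lemma \ref{le:sliding}, let $\beta > 0$.
Suppose that every solution of $g$ starting in $H$ sufficiently near $\bO$ satisfies $\| x(\tau) \| \le \re^{-\beta \tau} \| x(0) \|$ for some $\tau \in [1,T]$, which may depend on the solution.
Then the origin is exponentially stable for $g$ with rate $\beta$.
\label{le:iterate}
\end{lemma}

\begin{proof}
Let $x(0) \in H$ be small.
Repeated use of the hypothesis gives times $0 = t_0 < t_1 < \cdots$, with gaps in $[1,T]$, such that $x(t_k) \in H$ and $\| x(t_k) \| \le \re^{-\beta t_k} \| x(0) \|$.
Applying \eqref{eq:growth} between these times, we get $\| x(t) \| \le \alpha \re^{-\beta t} \| x(0) \|$ for all $t \ge 0$, with $\alpha = \re^{(L + \beta) T}$.

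Now let $x(0) \notin H$ be small.
By \eqref{eq:right}, $\dot{x}_1 \le -\frac{1}{2}$ and $\| \dot{x} \| \le 2$ in $\overline{B}_r \setminus H$.
So the solution reaches $H$ within time $2 \| x(0) \| \le 1$, and until then $\| x(t) \| \le 5 \| x(0) \|$.
The same bound therefore holds with $5 \re^\beta \alpha$ in place of $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:equiv} and \ref{th:robust}]
Let $h$ be any system with leading part $(A,-e_1)$ for which the origin is exponentially stable, with constant $\alpha_0$ and rate $\beta_0$.
Let $0 < \beta < \beta_0$.
Choose first $T \ge 1$ large, and then $\ee \in (0,1]$ small, so that
\[
\alpha_0 \re^{-\beta_0 T} + 2 \ee T \re^{L T} \le \re^{-\beta T} .
\]
Let $g$ be any system satisfying \eqref{eq:close}.
Take a solution $x$ of $g$ starting in $H$ sufficiently near $\bO$, and a solution $y$ of $h$ with $y(0) = x(0)$.
Both are $\ee$-paths on $[0,T]$ by Lemma \ref{le:sliding}, so \eqref{eq:compare} gives
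\[
\| x(T) \| \le \| y(T) \| + 2 \ee T \re^{L T} \| x(0) \| \le \re^{-\beta T} \| x(0) \| .
\]
By Lemma \ref{le:iterate} the origin is exponentially stable for $g$ with rate $\beta$.

The choices $(h,g) = (f,F)$ and $(h,g) = (F,f)$ prove Theorem \ref{th:equiv}.
Taking $h = F$, and for $g$ any truncated system satisfying \eqref{eq:close}, proves Theorem \ref{th:robust}.
\end{proof}

The remaining theorem rests on the scale invariance of the orbits of $F$.
Here, and only here, we change the time variable.
The change is the well-known one that makes the sliding vector field of $F$ linear \cite{Si18,Si21}.

\begin{proof}[Proof of Theorem \ref{th:asy}]
Exponential stability clearly implies asymptotic stability, so suppose the origin is asymptotically stable for $F$.
Let $S = \{ u \in H \mid \| u \| = 1 \}$.
We will use the fact that a positive multiple of an $\ee$-path is an $\ee$-path.

\myStep{1}{Find a decaying $0$-path from each point of $S$.}
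Given $u \in S$, take a solution $x$ of $F$ that starts at a small positive multiple of $u$ and tends to $\bO$.
It stays in $H$ and satisfies $\dot{x} = (1-\lambda) A x - \lambda e_1$ almost everywhere.
Where $x_1 < 0$ we have $\lambda = 0$.
Where $x_1 = 0$ we have $\dot{x}_1 = 0$, that is, $(1-\lambda) \big( 1 + (A x)_1 \big) = 1$.
Since $x$ is bounded, these formulas show that $1 - \lambda$ is measurable and lies between a positive constant and $1$.
Thus $s(t) = \int_0^t (1-\lambda)$ is a bi-Lipschitz bijection of $[0,\infty)$, and in particular preserves null sets.
By the chain rule, the Lipschitz function $y = x \circ s^{-1}$ satisfies
\[
\frac{d y}{d s} = A y - \frac{\lambda}{1-\lambda} \, e_1
\]
almost everywhere.
So $y$ is a $0$-path on every bounded interval, and it tends to $\bO$.
A multiple of $y$ is then a $0$-path $y^u$ with $y^u(0) = u$ and $\| y^u(T_u) \| \le \frac{1}{4}$ for some $T_u \ge 1$.

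\myStep{2}{Use the compactness of $S$.}
Define $\ee_u$ by $\re^{L T_u} (1 + 2 T_u) \ee_u = \frac{1}{4}$.
Finitely many of the balls $\{ v \mid \| v - u \| < \ee_u \}$ cover $S$.
Let $\ee$ be the least $\ee_u$, and $T$ the greatest $T_u$, over these balls.
If $x$ is an $\ee$-path on $[0,T]$ with $x(0) \in S$, choose one of the balls containing $x(0)$.
Comparing $x$ with $y^u$ by \eqref{eq:compare},
\[
\| x(T_u) \| \le \tfrac{1}{4} + \re^{L T_u} (\ee_u + 2 \ee T_u) \le \tfrac{1}{2} .
\]
By scaling, or by \eqref{eq:growth} if $x(0) = \bO$, every $\ee$-path on $[0,T]$ has $\| x(\tau) \| \le \frac{1}{2} \| x(0) \|$ for some $\tau \in [1,T]$.
Lemmas \ref{le:sliding} and \ref{le:iterate}, with $g = F$ and $\beta = \frac{\ln 2}{T}$, complete the proof.
\end{proof}

\section{Discussion}
\label{sec:disc}

Since the proof of Theorem \ref{th:equiv} leaves time untouched, it transfers decay rates.
If one of $f$ and $F$ has rate $\beta_0$, then the other has every rate $\beta < \beta_0$.
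The supremum of the rates is thus determined by $(A,c)$.
The proof also covers systems whose solutions are not unique, as it asks only for continuous pieces and \eqref{eq:leading}.

Finally, Theorem \ref{th:equiv} has no counterpart for Lyapunov stability.
Conjecture 9.1 of \cite{Si21} proposes that if the origin is not Lyapunov stable for $F$, then neither is it for $f$.
As stated this fails for
\[
f^L(x) = \begin{bmatrix} -x_2^3 \\ x_1 \end{bmatrix}, \qquad
f^R(x) = \begin{bmatrix} -1 \\ 0 \end{bmatrix}.
\]
Here $F$ has the unbounded solutions $(-a,-a t)$ for all $a > 0$.
On the other hand, $V(x) = 2 x_1^2 + x_2^4$ satisfies $\nabla V \cdot f^L = 0$ everywhere and $\nabla V \cdot f^R \le 0$ for $x_1 \ge 0$.
So $V$ never increases along solutions of $f$, and the origin is Lyapunov stable for $f$.
The growth for $F$ in this example is only linear in $t$, so the example says nothing about the case of exponential growth.

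\end{document}
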